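\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\putinbox}[1]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{#1}}\medskip}
\newcommand{\CAT}{\ensuremath{\operatorname{CAT}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\co}{\colon\thinspace}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Relative cubulation is not a quasi-isometry invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groves and Manning extended Agol's theorem to relatively hyperbolic groups by way of improper actions on cube complexes, the (weakly) relatively geometric actions. We show that the geometry of a group does not determine whether it has such an action. There are two hyperbolic groups with isomorphic Cayley graphs and matching peripheral cosets, so that the first acts relatively geometrically on a \CAT$(0)$ cube complex, while the second has no quasi-convex codimension-one subgroup at all. The second group does act cocompactly with finite or parabolic cell stabilizers, so such actions cannot always be recubulated. We also give a pair of examples with linear parabolics, and a recubulation theorem for proper actions on hyperbolic cube complexes of bounded valence.
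\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{cubulated} if it acts properly and cocompactly on a \CAT$(0)$ cube complex. Agol \cite{Agol} proved that cubulated hyperbolic groups are virtually special. By work of Sageev \cite{Sageev} and Bergeron--Wise \cite{BW}, a hyperbolic group is cubulated once it has enough quasi-convex \emph{codimension-one} subgroups, meaning subgroups whose Schreier graph has more than one end.

For a relatively hyperbolic pair $(G,\mc P)$ the corresponding role is played by improper actions. Consider a cocompact action of $G$ on a \CAT$(0)$ cube complex in which each $P\in\mc P$ has a fixed point. Einstein--Groves \cite{EG} call it \emph{relatively geometric} if every infinite cell stabilizer is \emph{full parabolic}, that is, has finite index in a conjugate of some $P\in\mc P$. Groves--Manning \cite{GM} call it \emph{weakly relatively geometric} if every infinite cell stabilizer is full relatively quasi-convex, and is a graph of finite and full parabolic groups with finite edge groups. They prove their extension of Agol's theorem (due also to Reyes \cite{Reyes}) by recubulating to obtain such an action, which then supplies virtually special Dehn fillings.

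One would therefore like to know which pairs admit these actions. The known criteria are stated in terms of the boundary, so one might hope that the answer depends only on the coarse geometry of the pair. One might also hope that any cocompact action with finite or parabolic stabilizers can be recubulated. We show that both hopes fail, already for hyperbolic groups.

\subsection{Main results}

The following is our main result.

\begin{thmA}\label{t:main}
There are relatively hyperbolic pairs $(G_1,\{K_1\})$ and $(G_2,\{K_2\})$, with $G_1$ and $G_2$ hyperbolic, so that the following hold.
\begin{enumerate}
\item\label{i:same} Each $K_i$ is the product of the same hyperbolic group with a finite group. For suitable finite generating sets, there is an isomorphism of Cayley graphs from $G_1$ to $G_2$ taking cosets of $K_1$ to cosets of $K_2$.
\item\label{i:one} The pair $(G_1,\{K_1\})$ acts relatively geometrically on a \CAT$(0)$ cube complex. It has a Dehn filling which is non-elementary hyperbolic and virtually special, so $G_1$ is large.
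\item\label{i:two} The group $G_2$ has no quasi-convex codimension-one subgroup, and it has a global fixed point whenever it acts cocompactly on a \CAT$(0)$ cube complex with quasi-convex cell stabilizers. It has property $(\tau)$, and every Dehn filling along a finite index normal subgroup of $K_2$ has property (T).
\end{enumerate}
\end{thmA}

In particular, no invariant of the boundary as a quasi-M\"obius space, even together with the limit sets of the peripheral cosets, detects relative cubulation. The same example shows that fullness is an essential part of the definitions.

\begin{thmA}\label{t:full}
The group $G_2$ acts cocompactly on a \CAT$(0)$ cube complex so that $K_2$ fixes a vertex and every infinite cell stabilizer is finitely generated and parabolic. However, it has no weakly relatively geometric action with respect to any peripheral structure consisting of proper subgroups.
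\end{thmA}

The Dehn filling theorems in \cite{GM} assume that the parabolic subgroups are residually finite. We do not know whether this holds in Theorem~\ref{t:main}, but assuming it does not restore invariance.

\begin{thmA}\label{t:linear}
There are two groups with isomorphic Cayley graphs and matching peripheral cosets, hyperbolic relative to the same linear group, so that one acts relatively geometrically on a \CAT$(0)$ cube complex and the other has no weakly relatively geometric action.
\end{thmA}

Theorem~\ref{t:full} is a negative answer to a relative form of Agol's question \cite{AgolICM} whether cocompactness can be dropped from his theorem. For contrast, we show that proper actions can be recubulated when the cube complex is hyperbolic and has bounded geometry.

\begin{thmA}\label{t:proper}
Suppose a torsion-free hyperbolic group acts properly on a Gromov hyperbolic \CAT$(0)$ cube complex whose vertices have bounded valence. Then it is cubulated, and hence virtually special.
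\end{thmA}

\begin{remark}
We do not settle the absolute forms of these problems. The groups $K_i$ contain an infinite Kazhdan subgroup, so $G_1$ is not itself cubulated. We do not know whether a group quasi-isometric to a cubulated hyperbolic group must be cubulated, or whether Theorem~\ref{t:proper} holds for all finite dimensional cube complexes.
\end{remark}

\subsection{Relationship to work of Lubotzky--Manning--Wilton and others}

Outside hyperbolic groups, acting properly on a \CAT$(0)$ cube complex is not a quasi-isometry invariant; see Fournier-Facio--Genevois \cite{FFG}. Neither is virtual specialness, by Burger--Mozes \cite{BM}.

The closest precedent for our construction is due to Lubotzky--Manning--Wilton \cite{LMW}. They use Ramanujan graphs to show that the filling kernels in Wise's Malnormal Special Quotient Theorem cannot be taken to be merely long. We arrange that only fillings of their kind are available in $G_2$, and we exclude in addition the walls which are not full.

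Several ingredients are borrowed. The triangle complexes are those of Ballmann--\'Swi\c{a}tkowski \cite{BS}, with infinite vertex groups allowed. Lemma~\ref{lem:fixed} is a form of the spectral criterion of \cite{BS,Zuk}. Walls built from separated cut sets of links are studied by Ashcroft \cite{Ashcroft}, and obtaining cut sets from $\Z/2$--homology covers is a device of Wise and of \cite{AGS}. Labeled expanders were used to produce Kazhdan groups by Gromov \cite{Gromov} and Silberman, and Rips constructions with Kazhdan kernel are due to Ollivier--Wise \cite{OW} and Belegradek--Osin \cite{BO}. Exchanging finite groups of equal order without changing a Cayley graph is reminiscent of Dyubina's examples \cite{Dyubina}.

\subsection{Our strategy}

Both groups are amalgams $K_i*_NR$, where $R$ acts on a \CAT$(-1)$ triangle complex with vertex stabilizer $N$. A certain finite quotient $\alpha$ of $N$ cuts the links sparsely, and so gives rise to walls. We embed $N$ in a hyperbolic group $P$, from whose quasi-convex subgroups $\alpha$ cannot be seen.

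To form $K_1$ we multiply $P$ by a finite group and embed $N$ as the graph of $\alpha$. Then $\alpha$ extends over $K_1$, and the walls extend to full relatively quasi-convex walls of $G_1$. To form $K_2$ we use instead the graph of a Ramanujan quotient $\beta$. The Cayley graph of the amalgam does not notice the change. But now the links expand in $\ell^2(G_2/H)$ for every quasi-convex $H$, and this rules out walls.

\subsection{Outline and conventions}

In Section~\ref{sec:triangles} we describe the triangle complexes and the isomorphism of Cayley graphs. In Section~\ref{sec:walls} we build walls, and in Section~\ref{sec:peripheral} we build $P$. Theorems~\ref{t:main}, \ref{t:full} and~\ref{t:linear} are proved in Section~\ref{sec:proofs}. Section~\ref{sec:proper}, which is independent of the others, contains the proof of Theorem~\ref{t:proper}.

We use \cite{BH,Bowditch,BHV} for background on \CAT$(-1)$ spaces, relative hyperbolicity and property (T). The limit set of $H$ is written $\Lambda H$, and the space of $H$--invariant vectors in $V$ is written $V^H$. For a unitary representation $\pi$ and a finitely supported probability measure $\nu$, we write $\pi(\nu)=\sum_g\nu(g)\pi(g)$.

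\section{Triangle complexes and twisting}\label{sec:triangles}

\putinbox{Until the end of Section~\ref{sec:proofs}, $F$ is the free group on a set $S$ of size $k\ge2$, and $\mu$ is the uniform probability measure on $S\cup S^{-1}$.}

\subsection{Marked groups}

\begin{definition}
A \emph{marked group} is a finitely generated group $K$ with a homomorphism $F\to K$ whose kernel contains no nontrivial element of length less than $8$. The homomorphism need not be surjective. We use the same letter for $s\in S$ and its image. Let $L(K)$ be the graph with vertex set $K$ and an edge from $x$ to $xs$ for each $s\in S$, and let
\[
G(K)=\langle K,\tau\mid \tau^2=1,\ (s\tau)^3=1\text{ for }s\in S\rangle .
\]
\end{definition}

The graph $L(K)$ has girth at least $8$, and may be disconnected.

\begin{proposition}\label{prop:complex}
The group $K$ embeds in $G(K)$, and $G(K)$ acts cocompactly on a \CAT$(-1)$ complex $X(K)$ made of equilateral hyperbolic triangles with angles $\pi/4$. The action is transitive on vertices and free on oriented edges. Some vertex has stabilizer $K$ and link equivariantly isomorphic to $L(K)$.

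The pair $(G(K),\{K\})$ is relatively hyperbolic. If $K$ is hyperbolic then $G(K)$ is non-elementary hyperbolic.
\end{proposition}

\begin{proof}
Take the hyperbolic triangle with angles $\pi/8,\pi/2,\pi/3$ at corners $v,m,c$. For each $s\in S$, double it along its boundary, and call the third corner $c_s$. Glue the resulting $k$ pillows along the side $[v,m]$. Form a complex of groups with local groups $K$ at $v$, $\langle\tau\rangle\cong\Z/2$ at $m$, $\langle\rho_s\rangle\cong\Z/3$ at $c_s$, and trivial groups elsewhere. Choose the twisting elements so that the loops around the corners of the pillow for $s$ represent $s$, $\tau$ and $\rho_s^{-1}$. That pillow imposes the relation $\rho_s=s\tau$, so the fundamental group is $G(K)$.

The links in the local developments are $L(K)$ with edges of length $\pi/4$ at $v$, the complete bipartite graph on $2$ and $2k$ vertices with edges of length $\pi/2$ at $m$, and a circle of length $2\pi$ at $c_s$. None has a cycle shorter than $2\pi$. By \cite[III.$\mc C$.4.17]{BH} the complex of groups is developable, with \CAT$(-1)$ development. This development is the barycentric subdivision of the required complex $X(K)$.

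Each edge of $X(K)$ lies in $2k$ triangles, and $X(K)$ satisfies a linear isoperimetric inequality. Its $1$--skeleton is therefore fine and hyperbolic, which gives relative hyperbolicity \cite{Bowditch}. A group which is hyperbolic relative to a hyperbolic subgroup is hyperbolic. Finally, each geodesic edge path can be continued geodesically in at least two ways, so $\partial X(K)$ is infinite and $G(K)$ is non-elementary.
\end{proof}

If $N$ is the image of $F$ in $K$, the presentations show that
\begin{equation}\label{eq:amalgam}
G(K)=K*_NG(N).
\end{equation}

\subsection{A fixed point criterion}

\begin{lemma}\label{lem:fixed}
Suppose $G(K)$ acts by affine isometries on a Hilbert space $V$ with linear part $\pi$, and that $K$ has a fixed point. If $\pi(\mu)\le\frac13$ on $(V^K)^\perp$, then $G(K)$ has a fixed point.
\end{lemma}

\begin{proof}
Let $y$ be fixed by $K$, and put $\xi=\tau y-y$. The element $s\tau$ cyclically permutes $y$, $s\tau y$ and $\tau y$. Hence $\|\pi(s)\xi-\xi\|=\|\xi\|$ for all $s\in S$, and so $\langle\pi(\mu)\xi,\xi\rangle=\frac12\|\xi\|^2$. Write $\xi=\xi_0+\xi_1$ with $\xi_0\in V^K$ and $\xi_1\perp V^K$. Then
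\[
\tfrac12\left(\|\xi_0\|^2+\|\xi_1\|^2\right)\le\|\xi_0\|^2+\tfrac13\|\xi_1\|^2,
\]
which gives $\|\xi_1\|^2\le\frac34\|\xi\|^2$.

The operator $\Pi=\frac12(1-\pi(\tau))$ is an orthogonal projection fixing $\xi$. The point $y'=y+\frac12\xi_0$ is fixed by $K$, and $\tau y'-y'=\xi-\Pi\xi_0=\Pi\xi_1$. Iterating, we obtain a Cauchy sequence of $K$--fixed points whose limit is also fixed by $\tau$.
\end{proof}

\subsection{Twisting by a finite quotient}

\begin{lemma}\label{lem:twist}
Let $P$ be a marked group, and let $N$ be the image of $F$. For $i=1,2$ let $\alpha_i\co N\to A_i$ be a homomorphism, where $A_1$ and $A_2$ are finite groups of the same order. Mark $K_i=P\times A_i$ by $s\mapsto(s,\alpha_i(s))$. Then $G(K_1)$ and $G(K_2)$ have isomorphic Cayley graphs, by an isomorphism taking cosets of $K_1$ to cosets of $K_2$.
\end{lemma}

\begin{proof}
Identify $N$ with the graph of $\alpha_i$, so that $G(K_i)=K_i*_NR$ with $R=G(N)$. Choose left transversals for $N$ in $P$ and in $R$, both containing $1$, and call the first $\mc T$. Then $\mc T\times A_i$ is a left transversal for $N$ in $K_i$. Choose a bijection $h\co A_1\to A_2$ with $h(1)=1$, and define a bijection $\theta\co K_1\to K_2$ by
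\[
\theta\big((t,a)\,n\big)=(t,h(a))\,n\qquad(t\in\mc T,\ a\in A_1,\ n\in N).
\]
It preserves the $P$--coordinate.

Each element of $G(K_i)$ has a unique normal form $c_1\cdots c_mn$, where $n\in N$ and the $c_j$ are nontrivial transversal elements taken alternately from the two factors. Applying $\theta$ to those $c_j$ which lie in $K_1$ defines a bijection $\Theta\co G(K_1)\to G(K_2)$. Let $w=c_1\cdots c_m$. If $w$ does not end with a syllable from $K_1$, then $\Theta(wx)=\Theta(w)\theta(x)$ for all $x\in K_1$. If $w$ does not end with a syllable from $R$, then $\Theta(wx)=\Theta(w)x$ for all $x\in R$. These formulas describe $\Theta$ on every left coset of $K_1$ and of $R$.

Let $T$ be a finite symmetric generating set of $P$ containing $1$, and generate $G(K_i)$ by $\tau$ and the nontrivial elements of $T\times A_i$. Whether two distinct elements of $K_i$ are adjacent depends only on their $P$--coordinates. So the first formula shows that $\Theta$ matches the edges inside peripheral cosets, and the second shows that it matches the $\tau$--edges.
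\end{proof}

\section{A relatively geometric action}\label{sec:walls}

\putinbox{Fix a finite index normal subgroup $F_0\unlhd F$ with no nontrivial element of length less than $8$. Let $A=F/F_0^2[F_0,F_0]$, and let $\alpha\co F\to A$ be the quotient map.}

The group $A$ is finite. We say that a marked group $K$ \emph{sees $\alpha$} if $\alpha$ factors as $F\to K\to A$. The goal of this section is the following.

\begin{theorem}\label{thm:walls}
Suppose $K$ sees $\alpha$. If $K$ is one-ended, then $(G(K),\{K\})$ acts relatively geometrically on a \CAT$(0)$ cube complex. If $K$ is finite, then $G(K)$ is cubulated.
\end{theorem}

We use the following criterion. Recall that a subgroup is \emph{full} if it meets each maximal parabolic subgroup in a finite or finite index subgroup.

\begin{theorem}[{\cite[Theorem 2.6]{EG}, \cite[Theorem 1.4]{BW}}]\label{thm:criterion}
Let $(G,\mc P)$ be relatively hyperbolic, with every element of $\mc P$ one-ended. Suppose that for any two distinct points of the Bowditch boundary there is a full relatively quasi-convex codimension-one subgroup $H$ so that the points lie in components of the complement of $\Lambda H$ which are in different $H$--orbits. Then $G$ acts relatively geometrically on a \CAT$(0)$ cube complex. If $\mc P$ is empty, then $G$ is cubulated.
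\end{theorem}

Fix $K$ as in Theorem~\ref{thm:walls}, and write $G=G(K)$ and $X=X(K)$.

\subsection{Walls}

There are covering maps $L(K)\to L(A)\to L(F/F_0)$. Call two edges of $L(K)$ \emph{parallel} if they have the same image in $L(F/F_0)$. The group $K$ permutes the finitely many parallel classes, so parallelism is well defined in the link of every vertex of $X$.

\begin{lemma}\label{lem:link}
Let $C$ be the set of midpoints of the edges in one parallel class. Distinct points of $C$ are at distance at least $2\pi$. There is a locally constant $2$--coloring of $L(K)\smallsetminus C$ which changes across every point of $C$. Up to exchanging colors, these colorings can be chosen $K$--equivariantly.
\end{lemma}

\begin{proof}
A geodesic between two points of $C$ projects to a non-backtracking closed path in $L(F/F_0)$, and that graph has girth at least $8$. Since $L(A)$ is the $\Z/2$--homology cover of $L(F/F_0)$, the preimage of an edge is a mod $2$ coboundary in $L(A)$. This gives a coloring of the connected graph $L(A)$, unique up to exchanging colors, which we pull back.
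\end{proof}

A \emph{median} is a segment in a triangle of $X$ from a corner to the midpoint of the opposite side, which is called its \emph{foot}. Consider the equivalence relation on medians generated by having the same foot, and by starting at parallel corners at the same vertex. A \emph{wall} is the union of the medians in one equivalence class.

\begin{lemma}\label{lem:wall}
Each wall $W$ is a convex tree. There is a locally constant $2$--coloring of $X\smallsetminus W$ which changes across every median of $W$, and whose two colors are preserved or exchanged by each element stabilizing $W$.
\end{lemma}

\begin{proof}
Form an abstract connected graph whose edges are the medians of $W$. Its vertices are their feet, and the pairs consisting of a vertex of $X$ and a parallel class used by $W$ there. Two medians with the same foot meet at angle $\pi$. Two medians starting at parallel corners meet at angle at least $\pi$, by Lemma~\ref{lem:link}. So non-backtracking paths in this graph map to local geodesics, and hence to geodesics. Thus the graph is a tree, and it embeds in $X$ with convex image $W$.

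Near a foot, the complement of $W$ has two components, which we color differently. Near a vertex we use the coloring from Lemma~\ref{lem:link}. In both cases the two sides of each incident median receive different colors. Since $W$ is a tree, these local colorings can be matched along the medians, uniquely up to a global exchange. Now give a point $y\notin W$ the color of the points close to $W$ on the geodesic from $y$ to its closest point in $W$. This geodesic varies continuously with $y$, so the coloring is locally constant.
\end{proof}

Let $H_W$ be the group of elements preserving $W$ and each of its colors.

\begin{lemma}\label{lem:fullqc}
The subgroup $H_W$ is full and relatively quasi-convex.
\end{lemma}

\begin{proof}
There are finitely many $G$--orbits of medians, and each median lies in one wall. So $H_W$ has finitely many orbits on the medians of $W$. The edges of the triangles containing these medians form a connected $H_W$--cocompact subgraph of $X^{(1)}$, which is quasi-isometrically embedded because $W$ is convex. By \cite{MW}, the existence of such a subgraph is equivalent to relative quasi-convexity.

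Let $x$ be a vertex with stabilizer $G_x$. Only finitely many walls contain $x$, so if $x\in W$ then $H_W\cap G_x$ has finite index in $G_x$. If $x\notin W$ then $H_W\cap G_x$ fixes the segment from $x$ to its closest point in $W$, and so is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walls}}

\begin{proof}
Suppose first that $K$ is one-ended. As a set, the Bowditch boundary is $X^{(0)}\sqcup\partial X$. By Lemma~\ref{lem:fullqc} and its proof, $\Lambda H_W=(W\cap X^{(0)})\sqcup\partial W$.

We claim that the coloring of $X\smallsetminus W$ induces a locally constant coloring of the complement of $\Lambda H_W$. Build the cusped space using $\tau$ and generators of $K$. It consists of one horoball for each vertex of $X$ and one $\tau$--edge for each edge of $X$. Let $Z$ be the union of the horoballs for vertices in $W$ and the $\tau$--edges for edges with midpoint in $W$. The complement of $Z$ inherits a locally constant $H_W$--invariant coloring. The set $Z$ consists of finitely many $H_W$--orbits of edges, and of horoballs whose stabilizers are virtually contained in $H_W$. So it lies in a bounded neighborhood of the convex hull of $\Lambda H_W$, and accumulates only on $\Lambda H_W$. Any other boundary point therefore has a neighborhood in which any two points of the cusped space are joined by a geodesic missing $Z$. This proves the claim. A vertex keeps its own color, and a point of $\partial X$ gets the eventual color of a ray converging to it.

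Now let $\sigma$ be the geodesic in $X$ joining two distinct points of $X^{(0)}\sqcup\partial X$. If $\sigma$ contains an edge, let $W$ be the wall through the midpoint of that edge. Otherwise $\sigma$ passes through the interior of a triangle, where it crosses at least one of the three medians transversely; let $W$ be the wall containing that median. In either case $\sigma$ changes color at an isolated point of $\sigma\cap W$. By convexity this is the only point of $\sigma\cap W$, and the distance to $W$ grows at least linearly in both directions. So the endpoints of $\sigma$ lie outside $\Lambda H_W$ and have different colors.

Both colors thus occur on nonempty open subsets of the boundary. So the Cayley graph has points of both colors arbitrarily far from $H_W$, and the colors are separated by the $H_W$--cocompact set in which $Z$ meets the Cayley graph. Hence $H_W$ has codimension one, and Theorem~\ref{thm:criterion} applies.

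If $K$ is finite, then $G$ acts geometrically on $X$. The same argument applies with $\mc P$ empty, with $X$ in place of the cusped space, and with $Z=W$.
\end{proof}

\section{The peripheral subgroup}\label{sec:peripheral}

To apply Lemma~\ref{lem:fixed} we need a quotient of $F$ in which $\mu$ has norm at most $\frac13$, apart from representations of one prescribed finite quotient. That finite quotient depends on $k$, so it is essential that the constant $k_0$ below does not depend on it.

We use Ramanujan graphs. The only property we need is that in a connected $d$--regular Ramanujan graph, each eigenvalue of the random walk operator other than $1$ is at most $2/\sqrt d$.

\begin{theorem}[{\cite{LPS}, \cite[Sections 7.3, 7.4]{Lubotzky}}]\label{thm:LPS}
Let $p\equiv1\pmod 4$ be prime, and consider a free group with a basis of size $(p+1)/2$.
\begin{enumerate}
\item\label{i:prime} For every sufficiently large prime $r\equiv1\pmod{4p}$, it maps onto $\PSL_2(\Z/r)$ so that the Cayley graph is Ramanujan and has girth at least $2\log_pr$.
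\item\label{i:all} It embeds in $\operatorname{SO}_3(\Z[1/p])$ so that, for every $n$ prime to $p$, the Cayley graph of its reduction mod $n$ is Ramanujan.
\end{enumerate}
\end{theorem}

\subsection{A spectral gap away from a finite quotient}

\begin{proposition}\label{prop:gap}
Suppose $k\ge k_0:=18^{10500}$. Let $\gamma\co F\to\Psi$ be a finite quotient whose kernel consists of elements of even length. Then $\gamma$ factors through a torsion-free hyperbolic quotient $N_*$ of $F$ so that $M_*=\ker(N_*\to\Psi)$ has property (T), and so that $\|\pi(\mu)\|\le\frac13$ for every unitary representation $\pi$ of $N_*$ without nonzero $M_*$--invariant vectors.
\end{proposition}

\begin{proof}
Choose an even $\ell$ so large that $\ker\gamma$ is generated by elements of length at most $\ell$, that
\[
|\Psi|^4\le2^\ell\quad\text{and}\quad 3|\Psi|\le(4/3)^\ell,
\]
and that there is a prime $d-1\equiv1\pmod4$ with $16^\ell\le d\le17^\ell$. By Cauchy--Schwarz, $\mu^{*\ell}(\ker\gamma)\ge1/|\Psi|$. Let $\nu$ be $\mu^{*\ell}$ conditioned on $\ker\gamma$. It is symmetric, and its support generates $\ker\gamma$.

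Theorem~\ref{thm:LPS}\eqref{i:prime} provides connected $d$--regular Ramanujan graphs $\Xi$ of arbitrarily large girth $g$, with at most $d^{3g/2}$ vertices. We keep $\ell$ and $d$ fixed, and let $g\to\infty$. Choose a multiple $n$ of $100$ with $g/10\le n\le g/8$, and put
\[
D=n\ell,\qquad\delta=D/100.
\]

Subdivide each edge of $\Xi$ into $\ell$ \emph{slots}. Label the edges independently by uniformly random words of length $\ell$ in $S\cup S^{-1}$, not necessarily reduced, conditioned to lie in $\ker\gamma$. Each oriented slot then carries a letter, which is inverted if the orientation is reversed.

Let $\nu_1$ be the distribution in $F$ of the label of a uniformly chosen oriented edge of $\Xi$. Let $\nu_2$ be the distribution for a uniformly chosen non-backtracking path of two edges. Each edge lies in a bounded number of such paths, so Chebyshev's inequality shows that, with probability tending to $1$,
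\begin{equation}\label{eq:equi}
\nu_1\le(1+\tfrac1d)\,\nu\quad\text{and}\quad\nu_2\ge(1-\tfrac1d)\,\nu*\nu .
\end{equation}

Let $u,u'$ be non-backtracking paths of at most $D$ slots each, possibly empty. List the slots of $u$, followed by those of the reverse of $u'$. A \emph{pattern} is such a pair of paths together with $\delta$ disjoint pairs of positions in this list, so that no two pairs interleave and each pair involves two different slots. The pattern \emph{occurs} if each pair carries mutually inverse letters.

\begin{claim}\label{cl:pattern}
With probability tending to $1$, no pattern occurs.
\end{claim}

Since $\Xi$ has at most $d^{15n}$ vertices, the number of choices for each path is at most $\ell(D+1)d^{16n+2}\le d^{17n}\le17^{17D}$ for large $n$. There are at most $3^{2D}$ choices for the pairs.

Fix a pattern. The paths are shorter than the girth, so each slot appears at most twice in the list. We can therefore find at least $\delta/3$ pairs with no slot in common. Without conditioning, they all carry inverse letters with probability at most $(2k)^{-\delta/3}$. The paths meet at most $2n+2$ edges, so conditioning multiplies this by at most $|\Psi|^{2n+2}\le2^D$. Thus some pattern occurs with probability at most $\big(18^{35}(2k)^{-1/300}\big)^D$, which tends to $0$. This proves Claim~\ref{cl:pattern}.

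Fix a labeling which satisfies \eqref{eq:equi} and in which no pattern occurs. Let $N_*$ be the quotient of $F$ by the labels of all closed paths in $\Xi$. These labels lie in $\ker\gamma$.

\begin{claim}\label{cl:hyp}
The group $N_*$ is torsion-free and hyperbolic.
\end{claim}

Reading labels defines a homomorphism $\phi_*\co\pi_1\Xi\to F$, and an equivariant map $\phi$ from the subdivided universal cover $\widetilde\Xi$ to the Cayley tree of $F$. Let $Y$ be the image of $\phi$, and let $\overline Y$ be its quotient by $\phi_*(\pi_1\Xi)$. This is a finite graph with a reduced labeling, whose closed paths define $N_*$.

If $u$ is a segment of $\widetilde\Xi$ with $|u|\le D$, then free reduction of its label cancels fewer than $\delta$ pairs, since otherwise a pattern with $u'$ empty occurs. Now let $u$ be any segment with $|u|\ge D/4$, and cut it into segments $u_i$ with lengths between $D/4$ and $D/2$. The reduced label of $u_i$ is longer than $|u_i|-2\delta\ge23\delta$, and fewer than $\delta$ pairs cancel between consecutive reduced labels. So the reduced label of $u$ has length at least
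\begin{equation}\label{eq:quasi}
\textstyle\sum_i(|u_i|-4\delta)\ge|u|/2 .
\end{equation}
Applying this to axes shows that $\overline Y$ has girth at least $g\ell/2\ge4D$.

Suppose $h\in F$ and $Y\cap hY$ contains a segment $J$ of length $D/2$. Choose segments $u,u'$ of $\widetilde\Xi$ whose endpoints map to those of $J$ and $h^{-1}J$. By \eqref{eq:quasi} they have length at most $D$. For each edge of $J$, pair the first slot of $u$ which $\phi$ maps onto it with the first slot of $u'$ which $h\phi$ maps onto it. These slots appear in the order of $J$, and paired slots carry the same letter. Since no pattern occurs, the two slots of some pair lie over the same slot of $\Xi$. If $e\in\pi_1\Xi$ carries the second to the first, then $h$ and $\phi_*(e)$ agree on an edge of the Cayley tree. Hence $h=\phi_*(e)$.

It follows that a reduced word labeling two different paths in $\overline Y$ has length less than $D/2$, which is at most one eighth of the girth. So $\overline Y$ satisfies the graphical $C'(\frac16)$ condition. A finite graph satisfying this condition presents a torsion-free hyperbolic group \cite{Ollivier,Gruber}. This proves Claim~\ref{cl:hyp}.

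\begin{claim}\label{cl:spec}
For every unitary representation $\pi$ of $M_*$, the spectrum of $\pi(\nu)$ lies in $[-1,3/\sqrt d]\cup\{1\}$.
\end{claim}

There are elements $g_x\in M_*$, one for each vertex $x$ of the unsubdivided graph $\Xi$, so that an edge from $x$ to $y$ has label $g_x^{-1}g_y$. Given a vector $\xi$, put $f(x)=\pi(g_x)\xi$. Let $T$ be the random walk operator of $\Xi$, and use the uniform probability measure on vertices. By \eqref{eq:equi},
\begin{align*}
\langle(1-T)f,f\rangle&=\tfrac12\sum_w\nu_1(w)\|\pi(w)\xi-\xi\|^2\le(1+\tfrac1d)\langle(1-\pi(\nu))\xi,\xi\rangle,\\
\langle(1-T^2)f,f\rangle&=\tfrac{d-1}{2d}\sum_w\nu_2(w)\|\pi(w)\xi-\xi\|^2\ge(1-\tfrac1d)^2\langle(1-\pi(\nu)^2)\xi,\xi\rangle .
\end{align*}
The Ramanujan property gives $1-T^2\le(1+2/\sqrt d)(1-T)$. So each $t\ne1$ in the spectrum of $\pi(\nu)$ satisfies
\[
1+t\le(1+\tfrac2{\sqrt d})(1+\tfrac1d)(1-\tfrac1d)^{-2}\le1+\tfrac3{\sqrt d}.
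\]
This proves Claim~\ref{cl:spec}.

If $\pi$ has no nonzero $M_*$--invariant vector, then $1$ is not an eigenvalue of $\pi(\nu)$, so $\pi(\nu)\le3/\sqrt d\le3\cdot4^{-\ell}$. In particular $M_*$ has property (T).

Suppose in addition that $\pi$ is a representation of $N_*$, and let $\lambda$ be the regular representation of $\Psi$. The operator $(\pi\otimes\lambda)(\mu)^\ell$ is positive. It has norm at least $\|\pi(\mu)\|^\ell$, since $\pi\otimes\lambda$ contains $\pi$. As a block matrix indexed by $\Psi$, it has all diagonal entries equal to $\mu^{*\ell}(\ker\gamma)\pi(\nu)$, and these entries are positive. The norm of a positive block matrix is at most the sum of the norms of its diagonal entries. Therefore $\|\pi(\mu)\|^\ell\le3|\Psi|4^{-\ell}\le3^{-\ell}$.
\end{proof}

\subsection{Hiding the finite quotient}

Let $Q$ be Thompson's finitely presented infinite simple group which contains every finite group (usually called $V$). It is perfect and has no proper finite index subgroup.

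\begin{proposition}\label{prop:P}
Let $k$ and $\gamma$ be as in Proposition~\ref{prop:gap}, with $\Psi$ nontrivial. There is a hyperbolic group $P$ and a homomorphism $F\to P$ with image $N$ so that $\gamma$ factors through $N$, and so that $M=\ker(N\to\Psi)$ satisfies the following.
\begin{enumerate}
\item The group $M$ is infinite, has property (T), and is normal in $P$, with $P/M\cong Q$.
\item\label{i:gap} If $\pi$ is a unitary representation of $N$ without nonzero $M$--invariant vectors, then $\|\pi(\mu)\|\le\frac13$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow Belegradek--Osin. Embed $\Psi$ in $Q$, and let $U$ be a finite generating set of $Q$. The group $P_0=N_**F(U)$ is torsion-free hyperbolic and maps onto $Q$. The kernel contains $M_*$, and is normally generated by a finite set $\mc R$. Let $t_1,\dots,t_m$ be the elements of $\mc R$ together with all $u^{\pm1}au^{\mp1}$, where $u\in U$ and $a$ ranges over a finite generating set of $M_*$.

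The subgroup $M_*$ is infinite and has property (T), so it is non-elementary. Since $P_0$ is torsion-free, $M_*$ is \emph{suitable} in the sense of \cite{BO}. By \cite[Theorem 2.1]{BO} there are $w_i\in M_*$ so that the quotient $P$ of $P_0$ by the relations $t_iw_i=1$ is hyperbolic, and the image $M$ of $M_*$ is again suitable, hence infinite.

These relations hold in $Q$, so $P$ maps onto $Q$. They make $M$ normal and place $\mc R$ inside it, so $M$ is the kernel. The remaining assertions pass from $N_*$ to its image $N$.
\end{proof}

\section{Proofs of Theorems~\ref{t:main}, \ref{t:full} and~\ref{t:linear}}\label{sec:proofs}

Choose a prime $p\equiv1\pmod4$ so that $k=(p+1)/2\ge k_0$, and let $\alpha\co F\to A$ be as in Section~\ref{sec:walls}. Choose a large prime $r\equiv1\pmod{4p|A|}$, and let $\beta\co F\to B=\PSL_2(\Z/r)$ be given by Theorem~\ref{thm:LPS}\eqref{i:prime}. Then $m=|B|/|A|$ is an integer.

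Elements of $\ker\alpha$ are products of squares and commutators, so they have even length. We may therefore apply Proposition~\ref{prop:P} to $\gamma=(\alpha,\beta)$, with $\Psi$ its image.

\putinbox{Fix the resulting groups $M\le N\le P$. Mark $K_1=P\times A\times\Z/m$ by $s\mapsto(s,\alpha(s),0)$, and mark $K_2=P\times B$ by $s\mapsto(s,\beta(s))$. Let $G_i=G(K_i)$.}

\subsection{Fixed points for $G_2$}

\begin{proposition}\label{prop:vanish}
Suppose $G_2$ acts by affine isometries on a Hilbert space $V$, with linear part $\pi$ satisfying $V^M=V^P$. Then there is a fixed point.
\end{proposition}

\begin{proof}
By property (T), the fixed set of $M$ is nonempty. It is a $K_2$--invariant affine subspace parallel to $V^M$. The perfect group $P/M$ acts on it by translations, and hence trivially. The finite group $B$ fixes a point of it, so $K_2$ has a fixed point.

The complement of $V^{K_2}$ is the orthogonal sum of the $K_2$--invariant subspaces $V^P\ominus V^{K_2}$ and $(V^M)^\perp$. On the first, $F$ acts through $\beta$ without invariant vectors, so $\pi(\mu)\le2/\sqrt{p+1}\le\frac13$. On the second, $\pi(\mu)\le\frac13$ by Proposition~\ref{prop:P}\eqref{i:gap}; here we use that $\beta$ factors through $N$ and is trivial on $M$. Now apply Lemma~\ref{lem:fixed}.
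\end{proof}

\begin{lemma}\label{lem:qc}
If $H\le G_2$ is quasi-convex, then $V=\ell^2(G_2/H)$ satisfies $V^M=V^P$.
\end{lemma}

\begin{proof}
An $M$--invariant vector is supported on finite $M$--orbits, so it suffices to show that each finite $M$--orbit in $G_2/H$ is a $P$--orbit. Let $P'$ be the stabilizer in $P$ of a point of such an orbit. Since $P$ is quasi-convex in $G_2$, the subgroup $P'$ is quasi-convex in $P$. It contains a finite index subgroup of the infinite normal subgroup $M$, so its limit set is all of $\partial P$. Hence $P'$ has finite index in $P$. Since $Q$ has no proper finite index subgroup, $MP'=P$.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The groups $G_i$ are hyperbolic, and hyperbolic relative to $K_i$, by Proposition~\ref{prop:complex}. Part \eqref{i:same} is Lemma~\ref{lem:twist}.

The group $K_1$ sees $\alpha$. It is one-ended, since it has an infinite finitely generated normal subgroup of infinite index. So Theorem~\ref{thm:walls} gives a relatively geometric action. The Dehn filling with kernel $P$ is $G(A\times\Z/m)$. This group is non-elementary hyperbolic, and is cubulated by Theorem~\ref{thm:walls}. It is therefore virtually special \cite{Agol} and large \cite{AM}. This proves \eqref{i:one}.

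Suppose $H\le G_2$ has codimension one. Then $G_2/H$ has an infinite subset with infinite complement which differs from each of its translates by a finite set. If $\chi$ is its indicator function, then $G_2$ acts on the affine space $\chi+\ell^2(G_2/H)$. This space contains no constant function, so there is no fixed point. By Proposition~\ref{prop:vanish} and Lemma~\ref{lem:qc}, $H$ is not quasi-convex.

Next suppose $G_2$ acts cocompactly on a \CAT$(0)$ cube complex with quasi-convex cell stabilizers. By \cite[Theorem A]{Improper} the hyperplane stabilizers are also quasi-convex. So the standard affine action on $\ell^2$ of the set of halfspaces satisfies the hypothesis of Proposition~\ref{prop:vanish}. Its squared displacements are twice the combinatorial displacements of a base vertex. Hence orbits in the cube complex are bounded, and there is a fixed point.

Finally, $M$ maps onto every finite quotient of $P$. So Proposition~\ref{prop:vanish} applies to every action of a Dehn filling along a finite index normal subgroup of $K_2$, and these fillings have property (T). It also applies to the direct sum of all nontrivial irreducible representations of $G_2$ with finite image. This sum has no invariant vectors and has vanishing $H^1$, so it has no almost invariant vectors \cite[Proposition 2.12.2]{BHV}. That is property $(\tau)$.
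\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:full}]
The marked group $N$ sees $\alpha$. It is infinite and has property (T), so it is one-ended. By Theorem~\ref{thm:walls}, $R=G(N)$ acts relatively geometrically on a \CAT$(0)$ cube complex $C$. After subdividing, $N$ fixes a vertex $c$. The stabilizer of $c$ is parabolic, so it equals $N$.

By \eqref{eq:amalgam}, $G_2=K_2*_NR$. In $G_2\times_RC$, identify the vertices $(g,c)$ and $(g',c)$ whenever $gK_2=g'K_2$. This glues copies of $C$ at vertices, in the pattern of the Bass--Serre tree, so the result is a \CAT$(0)$ cube complex. The action of $G_2$ is cocompact, and each infinite cell stabilizer is conjugate to $K_2$ or to a finite index subgroup of $N$.

Now suppose $G_2$ has a weakly relatively geometric action for some peripheral structure. Full relatively quasi-convex subgroups are undistorted, so the cell stabilizers are quasi-convex. By Theorem~\ref{t:main}\eqref{i:two}, $G_2$ is itself a cell stabilizer. So it is a graph of finite and parabolic groups with finite edge groups. But $G_2$ is one-ended, since the trivial subgroup does not have codimension one. Hence $G_2$ is parabolic.
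\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Embed $F$ in $\SL_3(\Z[1/p])$ using Theorem~\ref{thm:LPS}\eqref{i:all}. Mark the linear group $K=\SL_3(\Z[1/p])\times A$ in two ways, by $s\mapsto(s,\alpha(s))$ and by $s\mapsto(s,1)$. Lemma~\ref{lem:twist} gives the isomorphism of Cayley graphs. The group $K$ is one-ended, and with the first marking it sees $\alpha$, so Theorem~\ref{thm:walls} applies.

Suppose that $G(K)$ has a weakly relatively geometric action for the second marking. Since $K$ is residually finite, \cite[Theorem 4.5]{GM} gives a finite index subgroup of $K$ so that every Dehn filling along a finite index normal subgroup $K'$ contained in it is hyperbolic and virtually special. By the congruence subgroup property \cite{BMS}, we can take $K'$ to be a principal congruence subgroup of $\SL_3(\Z[1/p])$, deep enough that $K/K'$ is a marked group.

Let $\overline N$ be the image of $F$ in $K/K'$. By \eqref{eq:amalgam}, the filling $G(K/K')$ contains the infinite group $G(\overline N)$. Since $L(\overline N)$ is Ramanujan, Lemma~\ref{lem:fixed} shows that $G(\overline N)$ has property (T). This is impossible in a group acting properly on a \CAT$(0)$ cube complex.
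\end{proof}

\section{Recubulating proper actions}\label{sec:proper}

\putinbox{In this section $G$ is a torsion-free hyperbolic group with Cayley graph $\Gamma$. It acts properly on a hyperbolic \CAT$(0)$ cube complex with base vertex $o$ and valence at most $\Delta\ge2$. We fix a hyperplane $W$, with stabilizer $G_W$.}

Let $h(g)$ be the combinatorial distance from $go$ to the carrier of $W$, and let $Z_r$ be the full subgraph of $\Gamma$ on $\{h\le r\}$. Only finitely many hyperplanes come within a given distance of $o$, so $G_W$ acts cocompactly on $Z_r$. Let $\Lambda\subseteq\partial G$ be the set of endpoints of geodesic rays on which $h$ is bounded.

For a vertex $x$, let $d_x$ be the path metric in which an edge at distance $n$ from $x$ has length $e^{-a n}$. We fix $a>0$ small enough that the completion is $\Gamma\cup\partial G$, and that there is $\kappa>0$ so that the ends of any geodesic with $x$ in its interior are at $d_x$--distance at least $\kappa$ (see \cite[Chapter 4]{BHK}).

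\begin{lemma}\label{lem:shadow}
For every sufficiently large $r$ there is an $r'$ so that any geodesic of $\Gamma$ joining two points of a connected subset of $Z_r$, or of $\Lambda$, has all its vertices within $r'$ of $Z_r$.
\end{lemma}

\begin{proof}
By hyperbolicity there is a constant $c$ with the following property. For any $m$, once $r$ is large, if $h(g)>r$ and $d_\Gamma(g,g')\le m$ then the projections of $go$ and $g'o$ to the carrier of $W$ are within $c$ of each other. Fix $m$ with $\Delta^{c/m}\le e^{a/2}$, and take $r$ large for this $m$.

Let $x$ be a vertex with $d_\Gamma(x,Z_r)>r'$. Call a vertex $y$ \emph{visible} if some geodesic from $x$ to $y$ misses $Z_r$, except possibly at $y$. If $y$ is visible and $d_\Gamma(x,y)=n$, then $yo$ is within $c(n/m+1)+h(y)$ of the projection of $xo$. So there are at most $b(t)e^{an/2}$ such vertices with $h(y)\le t$, where $b(t)$ does not depend on $x$. For a uniform $c'$, the $d_x$--ball of radius $c'e^{-an}$ about $y$ contains every point beyond $y$ on a geodesic from $x$, and every edge at such a point.

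The balls about visible vertices of $Z_r$ cover $Z_r$, and the endpoints of all rays from $x$ meeting $Z_r$. Their diameters sum to at most $2c'b(r)\sum_{n>r'}e^{-an/2}$, which is less than $\kappa/2$ if $r'$ is large. Next consider the rays from $x$ which miss $Z_r$ and lie in $Z_t$. For any $n$, their endpoints are covered by balls whose diameters sum to at most $2c'b(t)e^{-an/2}$. For each integer $t\ge0$, choose $n$ making this less than $2^{-t-2}\kappa$.

We have covered $Z_r\cup\Lambda$ by balls whose diameters sum to less than $\kappa$. So its connected subsets have $d_x$--diameter less than $\kappa$, and no geodesic as in the statement passes through $x$.
\end{proof}

A finitely generated $H\le G_W$ lies in one component of $Z_r$ for large $r$. So Lemma~\ref{lem:shadow} shows that $h$ is bounded on geodesics between points of $H$, and that $\Lambda H\subseteq\Lambda$. Below, \emph{one-ended} subgroups are understood to be finitely generated. A \emph{Grushko tree} is a cocompact action on a tree with trivial edge stabilizers and trivial or one-ended vertex stabilizers.

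\begin{lemma}\label{lem:maximal}
Every one-ended $E\le G_W$ lies in a maximal one-ended subgroup of $G_W$.
\end{lemma}

\begin{proof}
The set $\Lambda E$ is connected. Let $\Lambda_0$ be the component of $\Lambda$ containing it, and let $\widehat E$ be the stabilizer of $\Lambda_0$ in $G_W$. Every one-ended subgroup of $G_W$ containing $E$ has its limit set in $\Lambda_0$, and so lies in $\widehat E$. It therefore suffices to place $\widehat E$ inside a one-ended subgroup of $G_W$.

Let $J$ be the union of the geodesics with both ends in $\Lambda_0$. By Lemma~\ref{lem:shadow}, a large neighborhood of $J$ lies in a single component $Z$ of some $Z_r$. The stabilizer of $Z$ in $G_W$ contains $\widehat E$ and acts cocompactly on $Z$. Map $Z$ equivariantly to a Grushko tree for this stabilizer.

Each edge $e$ of the tree is crossed by the images of only finitely many edges of $Z$. So a geodesic ray in $J$ converging to a point of $\Lambda_0$ eventually maps to one side of $e$. Rays with nearby endpoints can be joined in $Z$ far from any given finite set, so this side is a locally constant function on $\Lambda_0$. It is therefore constant. We obtain an $\widehat E$--invariant orientation of the edges of the tree, pointing to a vertex or to an end. The group $E$ fixes a vertex and edge stabilizers are trivial, so $E$ fixes no end. Thus $\widehat E$ fixes a vertex.
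\end{proof}

\begin{proposition}\label{prop:locallyqc}
Every finitely generated subgroup of $G_W$ lies in a subgroup $H\le G_W$ which is quasi-convex in $G$.
\end{proposition}

\begin{proof}
Choose $H\le G_W$ containing the given subgroup, generated by finitely many maximal one-ended subgroups of $G_W$ together with $q$ further elements, with $q$ as small as possible. Let $Z$ be a component of some $Z_r$ containing all geodesics between points of $H$. Its stabilizer $H'$ in $G_W$ contains $H$ and acts cocompactly on $Z$. It suffices to show that $H$ is undistorted in $H'$.

The action of $H$ on a Grushko tree for $H'$ gives $H=H_1*\cdots*H_j*F'$, where $F'$ is free and the $H_i$ represent the nontrivial vertex stabilizers. By Lemma~\ref{lem:maximal} each $H_i$ lies in a maximal one-ended subgroup, so $F'$ has rank at least $q$ by minimality.

Each maximal subgroup used to generate $H$ is conjugate to some $H_i$. Killing these subgroups leaves a $q$--generated group, which is the free product of $F'$ and the remaining $H_i$. By Grushko's theorem no $H_i$ remains. So every $H_i$ is maximal, and equals the whole stabilizer in $H'$ of its vertex. A finitely generated subgroup of a free product which contains or trivially meets each conjugate of each factor is undistorted, so we are done.
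\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:proper}]
Let $\mc E$ be the set of edges of $\Gamma$ whose endpoints map to opposite sides of $W$. It consists of finitely many $G_W$--orbits, and is a mod $2$ cocycle in the Cayley complex of a finite presentation. Partition $\mc E$ into \emph{tracks}, using the equivalence relation generated by lying on a common $2$--cell. Each track $t$ is a cocycle. Its stabilizer in $G_W$ has finitely many orbits on it, and so is finitely generated.

For one $t$ in each $G_W$--orbit of tracks, use Proposition~\ref{prop:locallyqc} to choose a quasi-convex $H\le G_W$ containing this stabilizer. The set $H\cdot t$ is a cocycle, so it is the coboundary of a partition of $G$ into two sets. This is a wall with quasi-convex stabilizer. The $G_W$--translates of the sets $H\cdot t$ partition $\mc E$.

Do this for each of the finitely many orbits of hyperplanes which separate points of $Go$. We obtain finitely many orbits of quasi-convex walls, so $G$ acts cocompactly on the dual cube complex \cite{Sageev}.

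Let $g\ne1$. In the original complex, an axis of $g$ crosses some hyperplane $W$ transversely, so $g^no$ and $g^{-n}o$ move arbitrarily far from $W$ on opposite sides. A $g$--periodic path through $\langle g\rangle$ in $\Gamma$ therefore crosses $\mc E$ a finite and odd number of times. Hence it crosses one of the new walls a finite and odd number of times. The translates of this wall by powers of $g$ are distinct, and the number of them separating $1$ from $g^n$ tends to infinity. So $g$ stabilizes no cell of the dual cube complex, and the action is proper. Agol's theorem \cite{Agol} completes the proof.
\end{proof}

\end{document}
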